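\documentclass[reprint,twocolumn,aps,prl,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title{Self-Tuning the Cosmological Constant without Lorentz Invariance:\\ Sharp Obstructions and Remaining Loopholes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known spectral obstruction to self-tuning assumes a Lorentz invariant exchange amplitude, and breaking boosts is a standard way to avoid it. We remove this assumption on a Minkowski background. For any translation invariant linear response that is causal and passive, with the power counting of a $1/p^2$ force, we prove that vacuum energy gravitates with strength $G_\Lambda\geq G_V(Q)-\frac32G_P(Q)$ at every wavenumber $Q$. Here $G_V$ is the static gravitomagnetic coupling and $G_P$ is the static coupling between transverse pressures, equal to $G$ and $0$ in General Relativity. The bound is sharp, and self-tuning requires one of these couplings to shift by at least $2G/5$ at every scale. If Lorentz invariance is recovered at short distances, we show that the symmetric, direction-averaged amplitude can violate it only in the trace channel, and the bound becomes $G_\Lambda\geq(2\gamma-1)G_N$. Two explicit amplitudes, one with hard Lorentz breaking and one with superluminal propagation, mark the limits of these results.
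\end{abstract}

\maketitle

\section{Introduction}

Quantum fields generate a vacuum energy set by the heaviest scales in the theory. In General Relativity (GR) this energy would curve spacetime far more than is observed \cite{wein,lectures}. Self-tuning models accept the large vacuum energy and add fields that stop it from producing curvature. Weinberg's theorem \cite{wein} excludes the simplest such models, and later proposals were designed around its assumptions, using time dependent fields \cite{fab} or a non-local filter \cite{degrav}.

Niedermann and Padilla \cite{NP} found a second obstruction. They wrote the amplitude between conserved sources as a positive K\"all\'en-Lehmann (KL) superposition of canonical spin-0 and spin-2 exchanges. On Minkowski and de Sitter space, such an amplitude cannot both vanish for vacuum energy and approach GR at infinite momentum. To our knowledge this is still the most general result of its kind (see the review \cite{fade}). Subsequent work has pursued its loopholes, notably anti-de Sitter vacua \cite{CGNP} and global constraints of the sequestering type \cite{KP,KMP}.

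Lorentz invariance is essential to that argument. It fixes the propagators, it defines the response to a constant source, and it ties that response to the static forces measured in experiments. Self-tuning fields, however, often select a preferred frame. Lorentz violating massive gravity can avoid the van Dam-Veltman-Zakharov (vDVZ) discontinuity \cite{vdvz,rubakov,GG}, and a superfluid has been proposed on this basis as a way past the obstruction \cite{KSS}.

In this letter we show that, on Minkowski space, causality can replace Lorentz invariance. We make no assumption about the particle content, the dispersion laws or the form of the propagators, and we allow dissipation. We obtain a sharp lower bound on the gravitational coupling of vacuum energy in terms of static couplings at any one finite wavenumber. The Minkowski obstruction of \cite{NP} is its Lorentz invariant, infinite momentum limit.

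Our tools come from the study of causal, passive response functions \cite{vlad}, recently developed for systems without boosts in \cite{CJS,CJSS,CLSZ}. We use dispersion relations at fixed $p^2$. These are familiar from forward Compton scattering \cite{cott}, where the point of zero spatial momentum has been used for the subtraction \cite{HP}, and from thermal correlators \cite{meyer}. The new step is to combine them with the tensor structure of gravity, in particular with a sum rule relating its helicity channels. The analytic details are proved in the Appendix.

\section{Obstructions to self-tuning without Lorentz invariance}

We write $p=(\omega,\bk)$ and $p^2=\bk^2-\omega^2$. For a source $T_{\mu\nu}$ we set $\rho=T^{00}$, $\tau=T_{ii}$ and $T=\tau-\rho$. A conserved source produces a retarded metric perturbation $h_{\mu\nu}$, which we take to be linear in the source and covariant under spacetime translations. Its coupling to a conserved probe is
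\begin{equation}
\frac12\int\rd^4x\,T'^{\mu\nu}h_{\mu\nu}
=8\pi\int\frac{\rd^4p}{(2\pi)^4}\,D\big(T'(-p),T(p)\big),
\end{equation}
with the contour at $\Imag\omega>0$. Conservation eliminates $T^{0\mu}$, so that $D(T',T)=T'_{ij}D_{ij,kl}(p)T_{kl}$, where $D(p)^*=D(-p^*)$. In GR,
\begin{equation}
D_{\rm GR}=\frac{G}{p^2}\Big(T'_{\mu\nu}T^{\mu\nu}-\tfrac12T'T\Big).
\end{equation}
We make two assumptions.

\smallskip
\noindent(C) \emph{Causality.} $D_{ij,kl}$ is holomorphic in the tube $\Imag\omega>|\Imag\bk|$, and for some $C$ and $N\geq2$,
\begin{equation}\label{bound}
|D_{ij,kl}(p)|\leq\frac{C\,|p|^{N-2}}{(\Imag\omega-|\Imag\bk|)^N},
\end{equation}
where $|p|$ is the Euclidean norm.

\smallskip
\noindent(P) \emph{Passivity.} A smooth conserved source of compact support cannot extract energy from the vacuum: $\int\rd^4x\,T^{\mu\nu}\partial_th_{\mu\nu}\geq0$.

\smallskip
Holomorphy with a power-law bound expresses the fact that a tempered response is supported in the future light cone \cite{CLSZ}. This is a statement about curvature, because $\partial_t^2h_{ij}=-2R_{0i0j}$ in the gauge $h_{0\mu}=0$. The only addition in \eqref{bound} is that the bound scales as $1/p^2$, so the gravitational coupling stays finite at long and short distances. Condition (P) takes the place of positive spectral densities.

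The Minkowski amplitudes of \cite{NP} satisfy both conditions. Their ultraviolet behaviour makes the total spectral weight finite, and $|p^2+s|\geq(\Imag\omega)^2-|\Imag\bk|^2$ for $s\geq0$.

Averaging $D$ over $O(3)$ preserves (C) and (P), as well as the couplings $G_\Lambda$ and $G_H$ defined below. We therefore take $D$ to be isotropic. For an anisotropic vacuum, our form factors are averages over directions.

\emph{The coupling of vacuum energy.} Without Lorentz invariance there is no preferred prescription for convolving a propagator with a constant. Instead we take a smooth conserved source of compact support with $T_{\mu\nu}=-V\eta_{\mu\nu}$ near the origin. An example is $(\eta_{\mu\nu}\Box-\partial_\mu\partial_\nu)f$, with $f=-Vx^2/6$ near the origin. We dilate the source to $T_{\mu\nu}(x/L)$ and let $R_L$ be the linearised Ricci scalar at the origin. We say that vacuum energy has coupling $G_\Lambda$ if
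\begin{equation}\label{GL}
\lim_{L\to\infty}R_L=32\pi G_\Lambda V
\end{equation}
for every such source. Self-tuning means $G_\Lambda=0$: the scalar curvature inside a very large region of vacuum energy vanishes, however the region ends. For the KL amplitudes of \cite{NP} one finds $8\pi G_\Lambda=\bar\rho_2-6\bar\rho_0$, in terms of their massless spin-2 and spin-0 weights. Our definition thus reproduces their self-tuning relation.

A second measure exists even when the limit \eqref{GL} does not. With $\theta^{\mu\nu}=p^2\eta^{\mu\nu}-p^\mu p^\nu$ we have $R=\theta^{\mu\nu}h_{\mu\nu}=16\pi D(\theta,T)$. A source proportional to $\theta^{\mu\nu}$ therefore gives
\begin{equation}\label{F}
R=-8\pi F\,T,\qquad F(p)\equiv-\frac{2D(\theta,\theta)}{3p^2}.
\end{equation}
Now choose $f=-Vx^2/6$ inside the future light cone and $f=0$ outside. This describes a bubble of vacuum energy expanding at the speed of light. Its wall is traceless, so $T=-4V$ inside the cone and $T=0$ outside. By \eqref{F},
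\begin{equation}\label{GH}
G_H(\xi)\equiv F(i\xi,\mathbf 0)
=\frac{\int\rd^4x\,e^{-\xi t}R}{32\pi V\int_{t>r}\rd^4x\,e^{-\xi t}}.
\end{equation}
Thus $G_H(\xi)$ measures the mean curvature of the bubble, wall included, at an age of order $1/\xi$.

\emph{Static couplings.} Let $\bk=(0,0,k)$ and $\ell^\mu=(k,0,0,\omega)$, and let $\hat x,\hat y$ be the transverse unit vectors. We use the conserved polarisations
\begin{align}
e_N&=\ell\ell, & e_V&=(\ell\hat x+\hat x\ell)/\sqrt2,\nonumber\\
e_P&=\hat x\hat x+\hat y\hat y, & e_+&=(\hat x\hat x-\hat y\hat y)/\sqrt2,
\end{align}
for which $\theta=p^2e_P-e_N$. We set $D_I=D(e_I,e_I)$ and $D_X=\frac12[D(e_N,e_P)+D(e_P,e_N)]$. By isotropy these five form factors determine $D(T,T)$, and they are even in $k$.

Static couplings will always refer to a wavenumber $Q>0$ at which the static limit is regular, meaning that the form factors extend continuously to real momenta near $(\omega,k)=(0,Q)$. At that point we define
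\begin{align}
G_N&=2D_N/Q^2, & \gamma\,G_N&=D_X,\nonumber\\
G_V&=-D_V, & G_P&=Q^2D_P.\label{static}
\end{align}
Here $G_N$ is Newton's constant and $\gamma=\Psi/\Phi$ is the ratio of the two static potentials.\footnote{The anti-Hermitian part of $D$ has the sign of $\omega$, by (P), so it vanishes at a regular static point. The scalar block is real there, and hence $D(e_N,e_P)=D(e_P,e_N)$.} A transverse momentum density produces $h_{0x}=-16\pi G_VT^{0x}/Q^2$. A transverse pressure $T_{xx}=T_{yy}=P$ produces $h_{xx}+h_{yy}=16\pi G_PP/Q^2$. In GR, $G_\Lambda=G_H=G_N=G_V=G$, $\gamma=1$ and $G_P=0$.

We can now state the main result.

\smallskip
\noindent\textbf{Result 1.} \emph{Assume (C) and (P). Then $G_H(\xi)$ is non-increasing, and at every $Q$}
\begin{equation}\label{main}
G_H(0)\geq G_H(Q)\geq G_V(Q)-\tfrac32G_P(Q).
\end{equation}
\emph{Whenever $G_\Lambda$ exists, $G_\Lambda\geq G_H(0)$.}

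\smallskip
The proof compares points on a curve of fixed $p^2=Q^2$. We parametrise it by $z=\omega^2<0$, with $k^2=Q^2+z$, and denote $\rd/\rd z$ along it by a prime. The curve passes through the homogeneous point $(iQ,0)$ at $z=-Q^2$ and ends at the static point $(0,Q)$ as $z\to0$. In the Appendix we prove that
\begin{equation}\label{mono}
D_P',\ D_V',\ D_+'\ \geq0\qquad(z<0),
\end{equation}
and that at the homogeneous point
\begin{equation}\label{sum}
D_N'+Q^2D_X'+\tfrac14Q^4D_P'+2Q^2D_V'+\tfrac12Q^4D_+'=0.
\end{equation}

\emph{From static sources to the bubble.} At $\bk=0$, isotropy gives $D(T,T)=A\,T_{ij}T_{ij}+B\tau^2$. Hence $D_V=\omega^2A$, $D_P=2A+4B$ and $F=2\omega^2(A+3B)$, so that
\begin{equation}\label{hom}
G_H(Q)=-D_V(iQ,0)-\tfrac32Q^2D_P(iQ,0).
\end{equation}
By \eqref{mono}, both form factors are at most their static values. This is the second inequality in \eqref{main}.

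\emph{From young bubbles to old ones.} At $\bk=0$ we have $D(\theta,\theta)=\frac32\omega^2F$, so (P) gives $\omega\Imag F\geq0$ for real $\omega\neq0$. The bound $|F|\leq{\rm const}\,(|\omega|/\Imag\omega)^N$ is scale invariant. A test function of width $\varepsilon$ around $\omega=0$ therefore pairs with $\omega F$ to give $O(\varepsilon^2)$, and positivity extends across the origin. Since $F$ is bounded on the imaginary axis, the representation \eqref{rep} applies with $c=0$. So $F$ is non-decreasing in $z=-\xi^2$. The limit $G_H(0)$ exists, and the first inequality in \eqref{main} follows.

\emph{From the bubble to constant vacuum energy.} Dilating the source is equivalent to replacing $D(p)$ by $L^{-2}D(p/L)$. These kernels all obey \eqref{bound} with the same constants. By Montel's theorem a subsequence converges locally uniformly in the tube as $L\to\infty$. The responses to smooth compact sources then converge too, by dominated convergence on the contour $\Imag\omega=1$. The limiting kernel thus satisfies (C) and (P), and we work with it for the rest of the proof.

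Write its Ricci response as $R=M_{ij}T_{ij}$. Subtracting two instances of \eqref{GL} shows that $R(0)=0$ for every compact conserved source that vanishes near the origin. Such sources include
\begin{equation}
T_{ij}=\partial_t^2U_{ij},\quad T^{0i}=-\partial_t\partial_jU_{ij},\quad\rho=\partial_i\partial_jU_{ij},
\end{equation}
for any test function $U_{ij}$ that vanishes near the origin. Hence $\partial_t^2M_{ij}$ is supported at the origin, and $\omega^2M_{ij}(p)$ is a polynomial. By \eqref{bound} it is homogeneous of degree two. Isotropy and $\rho=k_ik_jT_{ij}/\omega^2$ then give
\begin{equation}\label{local}
R=8\pi\Big(g_\rho\,\rho-g_\tau\,\tau+g\,\frac{\bk^2}{\omega^2}\,\tau\Big)
\end{equation}
with real constants $g_\rho,g_\tau,g$. The source $T_{ij}=(\delta_{ij}\nabla^2-\partial_i\partial_j)w$, $T^{0\mu}=0$, with $w$ supported at $t<0$, yields $R(0)=16\pi g\int\rd t\,|t|\,\nabla^4w(t,\mathbf 0)$. So $g=0$. Comparing with \eqref{GL} and \eqref{GH}, we find
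\begin{equation}\label{Delta}
g_\tau=G_H(0),\qquad G_\Lambda=g_\tau+\tfrac14\Delta,\qquad\Delta\equiv g_\rho-g_\tau.
\end{equation}
It remains to show that $\Delta\geq0$. A negative $\Delta$ would allow, for instance, $R\propto\rho+\tau/3$, a response that ignores vacuum energy but not ordinary matter.

Equation \eqref{local} says that
\begin{equation}
D(\theta,e_P)=-g_\tau,\qquad D(\theta,e_N)=\tfrac12g_\tau p^2+\tfrac12\Delta k^2 .
\end{equation}
In particular $D(\theta,\theta)$ is real at real momenta. For $\omega,k>0$ the anti-Hermitian part of $D$ is positive semidefinite. Its $\theta\theta$ entry vanishes, so its whole $\theta$ row does. It follows that $D(e_P,\theta)=-g_\tau$ there, and then throughout the tube by uniqueness of analytic continuation. The scalar block is therefore symmetric, with
\begin{equation}
D_X=p^2D_P+g_\tau,\quad D_N=p^4D_P+\tfrac12g_\tau p^2-\tfrac12\Delta k^2 .
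\end{equation}
Inserting these into the sum rule \eqref{sum} and using \eqref{mono}, we obtain
\begin{equation}
\Delta=\tfrac92Q^4D_P'+4Q^2D_V'+Q^4D_+'\geq0 .
\end{equation}
This proves Result 1.

Suppose now that $|G_V-G|\leq\epsilon G$ and $|G_P|\leq\epsilon G$ at a single wavenumber. Then
\begin{equation}
G_\Lambda\geq\Big(1-\frac{5\epsilon}2\Big)G,
\end{equation}
so self-tuning requires $\epsilon\geq2/5$. The same conclusion holds if self-tuning is defined by $G_H(0)=0$.

The constants are optimal. Equality holds throughout Result 1, at every $Q$, for any KL amplitude without massive scalars. The amplitude $D=\frac35G\,(T'_{\mu\nu}T^{\mu\nu}-\frac13T'T)/p^2$ self-tunes with $\epsilon=2/5$ exactly.

\section{Obstructions to self-tuning with soft Lorentz breaking}

If boosts are broken by the state of some new fields, it is natural to expect the breaking to disappear at high momentum. We express this as a third assumption.

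\smallskip
\noindent(S) \emph{Soft breaking.} For some constants $a_2,a_0$ and every $p$ in the tube,
\begin{equation}\label{soft}
\lim_{\lambda\to\infty}\lambda^2D(\lambda p)=\frac{a_2\,T'_{\mu\nu}T^{\mu\nu}+a_0\,T'T}{p^2}.
\end{equation}
The limit need not be close to GR, and the rate of approach is arbitrary. Even so, (S) strongly restricts the amplitude at all scales.

\smallskip
\noindent\textbf{Result 2.} \emph{Assume (C), (P) and (S). Then}
\begin{multline}\label{rigid}
D(T,T)=\Big(T_{\mu\nu}T^{\mu\nu}-\tfrac12T^2\Big)\int_{[0,\infty)}\frac{\rd\sigma(s)}{p^2+s}\\
+\tfrac14D_P(\omega,k)\,T^2
\end{multline}
\emph{for a finite positive measure $\sigma$. At every $Q$,}
\begin{equation}\label{gamma}
G_V=\tfrac12(1+\gamma)G_N,\qquad G_H(0)\geq(2\gamma-1)G_N .
\end{equation}

We show in the Appendix that, under (S), $D(e,e)$ is non-decreasing and convex in $z<0$ for $e=e_+$, $e=e_V$, and every real constant combination of $e_N$ and $e_P$. Fix $Q$ and let $e_E=e_N+\frac12Q^2e_P$. The sum rule \eqref{sum} becomes
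\begin{equation}
D_E'+2Q^2D_V'+\tfrac12Q^4D_+'=0\qquad(z=-Q^2).
\end{equation}
All three terms are non-negative, so each vanishes. A non-negative, non-decreasing derivative that vanishes at $z=-Q^2$ vanishes for all $z\leq-Q^2$. By analyticity, $D_E$, $D_V$ and $D_+$ are then constant along the whole curve.

Next take $e=e_E+ue_P$. For all real $u$ we have
\begin{equation}
2u\big(D_X+\tfrac12Q^2D_P\big)'+u^2D_P'\geq0,
\end{equation}
so $D_X+\frac12Q^2D_P$ is constant as well. Evaluating the four constants at $k=0$ with \eqref{expand} gives
\begin{align}
D_V&=-p^2D_+,\qquad D_X=p^2\big(D_+-\tfrac12D_P\big),\nonumber\\
D_N&=p^4\big(\tfrac12D_++\tfrac14D_P\big),\label{rel}
\end{align}
where $D_+$ depends only on $p^2$. The curves cover all Euclidean momenta, so these relations hold throughout the tube.

At each real $k>0$, both $D_+$ and $D_P$ have the unsubtracted representation \eqref{unsub}. For $D_+$ it reads $\int\rd\sigma(s)/(p^2+s)$, with $\sigma$ supported in $s\geq-k^2$. The measure is unique and so is independent of $k$, which places its support in $s\geq0$. This proves \eqref{rigid}.

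At a static point, \eqref{rel} gives $G_N=G_V+\frac12G_P$ and $\gamma G_N=G_V-\frac12G_P$. Combining these with Result 1 yields \eqref{gamma} and completes the proof.

The spin-2 KL representation, which was an assumption in \cite{NP}, is therefore a consequence of (C), (P) and (S). The trace channel may still violate Lorentz invariance, but this does not help. Since $G_N\geq0$ by \eqref{unsub}, self-tuning forces
\begin{equation}
\gamma(Q)\leq\tfrac12
\end{equation}
wherever $G_N(Q)\neq0$.

If the couplings are constant over the scales probed by an experiment, $\gamma$ is the usual post-Newtonian parameter, which equals one to a few parts in $10^5$ \cite{will}. In that case $G_V=(4\gamma+4+\alpha_1)G_N/8$, so \eqref{gamma} also sets the preferred-frame parameter $\alpha_1$ to zero. For couplings that vary strongly with scale, our bound concerns Fourier components. We do not claim a pointwise bound on $\Psi/\Phi$ outside a source.

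Under (S) the obstruction needs only a weak notion of self-tuning: it is enough that the Ricci scalar relaxes to zero in the \emph{interior} of the bubble. To see this we must check that the wall cannot carry the mean curvature \eqref{GH}. The indicator function of the cone has Fourier transform $8\pi/p^4$, so \eqref{F} and \eqref{rel} give
\begin{equation}
R(p)=256\pi^2V\,\frac{D_+-\frac32D_P}{p^2}.
\end{equation}
By \eqref{unsub}, $D_+$ and $D_P$ are superpositions of $\sin(\sqrt s\,t)/\sqrt s$ in the $(t,k)$ representation, with total weight bounded independently of $k$. They vanish at $t=0$ and have bounded time derivatives.

Convolving with $\sin(kt)/k$ and integrating by parts gives $|R(t,k)|\leq{\rm const}\,|V|\min(t^3,t/k^2)$. Plancherel's theorem then implies
\begin{equation}
\int\rd^3x\,R^2\leq{\rm const}\,V^2t^3 .
\end{equation}
By the Cauchy-Schwarz inequality, the shell $(1-\delta)t<r\leq t$ contributes only $O(\sqrt\delta)$ to the mean of $R/V$, uniformly in $t$. Suppose that $R\to0$ at late times, uniformly in $r\leq(1-\delta)t$ for each $\delta>0$. Then $G_H(0)=0$, and again $\gamma\leq1/2$.

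\section{The hard-breaking loophole}

Result 2 fails without (S). Consider
\begin{equation}\label{hard}
D(T,T)=G\,\frac{T_{\mu\nu}T^{\mu\nu}-\frac12T^2+\frac12T_{ij}T_{ij}}{p^2+m^2},
\end{equation}
extended symmetrically to two sources. It obeys (C). With $J^\mu=T^{0\mu}$, its numerator equals
\begin{equation}
\tfrac32\Big(T_{\mu\nu}T^{\mu\nu}-\tfrac13T^2\Big)+J_\mu J^\mu+\tfrac12\rho^2 .
\end{equation}
These terms describe a Fierz-Pauli graviton, a Proca field coupled to the conserved energy current, and a scalar coupled to the energy density. Each has a positive residue, so (P) holds.

Since $L^{-2}D(p/L)\to0$, all curvature from long wavelength sources is filtered out and $G_\Lambda=0$. Nevertheless, for $Q\gg m$ we have $G_N=G_V=G$ and $\gamma=1$. The vDVZ discontinuity is absent from these couplings, as in \cite{rubakov,GG}, and here there is no instantaneous interaction.

The departure demanded by Result 1 appears in the coupling between stresses. For $Q\gg m$ one finds $G_P=G$, and tensor waves couple with strength $3G/2$. We do not offer \eqref{hard} as a viable theory, and we know of no non-linear completion. It shows that, for hard breaking, Newton's law, light bending and frame dragging are not enough to exclude self-tuning. Stresses or radiation must also be tested.

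\section{The superluminal loophole}

Suppose instead that signals can travel at a speed $v>1$, so that $|\Imag\bk|$ is replaced by $v|\Imag\bk|$ in (C). The proof of \eqref{mono} goes through on the curve $k^2=Q^2+z/v^2$, and the monotonicity of $G_H$ is unaffected. Equation \eqref{hom}, evaluated at $\xi=vQ$, now gives
\begin{equation}\label{super}
G_H(0)\geq G_V(Q)-\tfrac32v^2G_P(Q).
\end{equation}
To have $G_H(0)=0$ with $G_V>0$ and $G_P\leq\epsilon G_V$, one therefore needs
\begin{equation}
v\geq\sqrt{\frac{2}{3\epsilon}} .
\end{equation}
This is also sharp. The passive amplitude
\begin{equation}
D=D_{\rm GR}+\frac G6\,\frac{\tau'\tau}{v^2\bk^2-\omega^2}
\end{equation}
has $G_H=0$, $G_N=G_V=G$, $\gamma=1$ and $G_P=2G/(3v^2)$. A sufficiently fast scalar can thus cancel the mean curvature of a vacuum bubble with almost no static signature. Both statements in this section concern $G_H$, and we make no claim about the limit \eqref{GL} when $v>1$.

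\section{Discussion}

We have shown that the obstruction to self-tuning on Minkowski space does not depend on Lorentz invariance:

\emph{A causal, passive linear response with the power counting of a $1/p^2$ force cannot self-tune if its static couplings are close to those of GR at even one wavenumber. If the Lorentz breaking is soft, self-tuning requires $\gamma\leq1/2$ at every wavenumber.}

This extends the Minkowski result of \cite{NP} in three ways. The symmetry assumption and the spectral ansatz are removed. The comparison with GR is made at finite wavenumber, where experiments are performed. The contradiction is replaced by an optimal inequality, which also limits partial degravitation.

Our analysis has limits of its own. It is linear, so screening mechanisms remain open, as in \cite{NP}. It assumes a flat background on which fluctuations are translation invariant. It therefore does not strengthen the de Sitter result of \cite{NP}, and it does not cover vacua whose fluctuations have time dependent coefficients. Condition (C) also excludes exponential instabilities, however slow.

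Finally, we have taken self-tuning to be a property of the retarded response. Mechanisms that remove vacuum energy through a global constraint \cite{KP,KMP} or a choice of integration constants lie outside this definition. The superfluid of \cite{KSS} is not a counterexample, since it selects its flat vacuum through integration constants and has a Jeans-like instability.

A model that relies on a preferred frame must therefore use one of these exits, or else accept superluminal signals or an order one change in the static couplings. The most useful next step would be to confront the last option with compact stars and gravitational radiation, where stresses matter.

\section{Appendix: dispersion relations without Lorentz invariance}

\emph{Boundary values.} Integrating a function that obeys \eqref{bound} a total of $N+1$ times in $\omega$ gives a function that is locally continuous up to real momenta, within any cone $|\Imag\bk|\leq\beta\Imag\omega$ with $\beta<1$. Its boundary value is thus a finite order $\omega$-derivative of a continuous function. Two consequences follow. The boundary value depends continuously on real $\bk$ as a distribution in $\omega$. Taking it also commutes with analytic changes of variables that preserve real momenta and approach them within such a cone.

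\emph{Positivity.} The vectors $(k_z,0,0,\omega)$, $k_z\hat x-k_x\hat z$ and $k_z\hat y-k_y\hat z$ are orthogonal to $p$. Their symmetrised products, together with $\theta$, are real quadratic polynomials $e_I(p)$. The source $\sum_Ie_I(-i\partial)f_I$ is conserved for arbitrary test functions $f_I$. By (P) and the Bochner-Schwartz theorem,
\begin{equation}\label{pos}
\frac{\omega}{2i}\big[D(e_I,e_J)-D(e_J,e_I)^*\big]
\end{equation}
is a positive semidefinite matrix of measures on real momenta.

By continuity we may set $k_x=k_y=0$, or $\bk=0$. In the first case the polynomials span $e_N$, $ke_V$, $k^2e_P$ and $k^2e_+$. So \eqref{pos} is positive for the polarisations of the main text wherever $k>0$, including at $\omega=0$.

\emph{A representation in one variable.} Let $\varphi(\omega)=\varphi(-\omega^*)^*$ be holomorphic for $\Imag\omega>0$, and bounded by ${\rm const}\,(1+|\omega|)^M/(\Imag\omega)^{M'}$ for some $M,M'$. Suppose that $\Imag[\omega\varphi(\omega+i0)]\geq0$ on the real line and that $\varphi(i\xi)=O(\xi^2)$ as $\xi\to\infty$. Then, with $z=\omega^2$,
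\begin{equation}\label{rep}
\varphi=a+cz+\int_{[0,\infty)}\rd\nu(s)\Big[\frac1{s-z}-\frac1{s+1}\Big],
\end{equation}
where $\nu\geq0$ and $c=\lim_{z\to-\infty}\varphi/z$.

To prove this, note that $\pi^{-1}\Imag(\omega\varphi)$ is an even positive measure of polynomial growth. Let $\nu$ be its image under $s=\omega^2$. Let $n\geq0$ be the least integer with $\int\rd\nu/(1+s)^{n+1}<\infty$, and put
\begin{equation}
I_n(z)=(1+z)^n\int\frac{\rd\nu(s)}{(1+s)^n(s-z)} .
\end{equation}
The function $\omega(\varphi-I_n)$ has real boundary values. By reflection it is entire and odd, and by the growth bound it is a polynomial. So $\varphi-I_n$ is a polynomial in $z$.

As $z\to-\infty$, dominated convergence gives $I_n=o(|z|^n)$. For $n\geq1$, minimality of $n$ gives $|I_n|/|z|^{n-1}\to\infty$. No polynomial can cancel growth that lies strictly between two integer powers. Hence $\varphi=O(z)$ forces $n\leq1$ and a polynomial of degree at most one, which is \eqref{rep}.

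It follows that $\varphi$ is convex on $z<0$, with $\rd\varphi/\rd z\geq c$. If $\varphi(i\xi)=O(\xi^{-2})$, the same argument gives
\begin{equation}\label{unsub}
\varphi=\int\frac{\rd\nu(s)}{s-z},\qquad\int\rd\nu=\lim_{\xi\to\infty}\xi^2\varphi(i\xi).
\end{equation}
This applies to $D_+$ and $D_P$ at fixed real $k>0$. Their total weights are bounded independently of $k$, by \eqref{bound}.

\emph{Monotonicity at fixed $p^2$.} The curve $p^2=Q^2$ approaches the boundary of the tube at high energy, where we have little control. We therefore use the deformed curves
\begin{equation}
k_\beta(\omega)^2=Q^2+\beta^2\omega^2,\qquad0\leq\beta<1 .
\end{equation}
The identity $2(\Imag\sqrt w)^2=|w|-\operatorname{Re}w$ shows that $|\Imag k_\beta|\leq\beta\Imag\omega$.

Let $e$ be $e_+$, $e_V$, or a real constant combination of $e_N$ and $e_P$, and let $\varphi_\beta(\omega)$ be $D(e,e)$ on this curve. Because $D(e,e)$ is even in $k$, $\varphi_\beta$ is holomorphic in the upper half plane. It satisfies the required reality condition and power bound.

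For real $\omega$ and $Q>0$, the map $(\omega,Q)\mapsto(\omega,k_\beta)$ is an analytic change of variables into the region $k>0$. So \eqref{pos} gives $\Imag(\omega\varphi_\beta)\geq0$ as a distribution in $(\omega,Q)$. The power bound is locally uniform in $Q$, so the boundary value is continuous in $Q$ and the inequality holds for each $Q$ separately.

On the imaginary axis, \eqref{bound} gives
\begin{gather}
D_P,\,D_+=O(\xi^{-2}),\qquad D_V,\,D_X=O(1),\nonumber\\
D_N=O(\xi^2).
\end{gather}
Thus \eqref{rep} applies, and its slope $c_\beta$ vanishes for $e_P$, $e_V$ and $e_+$.

For $e=e_N+ue_P$ we use (S). The limit \eqref{soft} is locally uniform by Vitali's theorem, so $D_N=(a_2+a_0)p^2+o(\xi^2)$ along the curve. Since $p^2=Q^2-(1-\beta^2)z$ there,
\begin{equation}
c_\beta=-(a_2+a_0)(1-\beta^2).
\end{equation}

Now let $\beta\to1$. For each fixed $z<0$ the limiting point lies inside the tube, so $\varphi_\beta$ and its derivatives converge. Since $c_\beta\to0$, the limit is convex and non-decreasing. This proves \eqref{mono} from (C) and (P) alone, and the stronger statement used for Result 2 when (S) also holds.

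\emph{The sum rule.} At fixed $\omega$ in the upper half plane, $D_{ij,kl}$ is analytic in $\bk$ near zero. Isotropy then gives
\begin{multline}
D(T,T)=A\,T_{ij}T_{ij}+B\tau^2+2\mu_1k_ik_jT_{il}T_{jl}\\
+2\mu_2\,\tau\,k_ik_jT_{ij}+O(k^4),
\end{multline}
where $A$ and $B$ depend on $\omega$ and $k^2$, while $\mu_1$ and $\mu_2$ depend on $\omega$. The fifth tensor structure, $(k_ik_jT_{ij})^2$, first appears at order $k^4$. Up to $O(k^4)$, therefore,
\begin{align}
D_+&=A,& D_V&=\omega^2(A+\mu_1k^2),\nonumber\\
D_P&=2A+4B,& D_X&=2\omega^2(B+\mu_2k^2),\nonumber
\end{align}
\begin{equation}\label{expand}
D_N=\omega^4\big(A+B+2\mu_1k^2+2\mu_2k^2\big).
\end{equation}
Eliminating the four coefficients leaves
\begin{equation}
\frac{D_N}{z^2}-\frac{D_X+2D_V}{z}+\frac{D_P}4+\frac{D_+}2=O(k^4).
\end{equation}
We differentiate along $k^2=Q^2+z$ at $k=0$. The derivatives of the explicit powers of $z$ contribute $[-2(A+B)+2B+2A]/z=0$. The remaining terms, evaluated at $z=-Q^2$ and multiplied by $Q^4$, are Eq.~\eqref{sum}.

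\begin{thebibliography}{99}
\bibitem{wein} S.~Weinberg, Rev. Mod. Phys. {\bf 61}, 1 (1989).
\bibitem{lectures} A.~Padilla, arXiv:1502.05296.
\bibitem{fab} C.~Charmousis, E.~J.~Copeland, A.~Padilla and P.~M.~Saffin, Phys. Rev. Lett. {\bf 108}, 051101 (2012).
\bibitem{degrav} G.~Dvali, S.~Hofmann and J.~Khoury, Phys. Rev. D {\bf 76}, 084006 (2007).
\bibitem{NP} F.~Niedermann and A.~Padilla, Phys. Rev. Lett. {\bf 119}, 251306 (2017), arXiv:1706.04778.
\bibitem{fade} FADE Collaboration, Universe {\bf 9}, 63 (2023), arXiv:2210.06810.
\bibitem{CGNP} E.~J.~Copeland, S.~Ghataore, F.~Niedermann and A.~Padilla, arXiv:2111.11448.
\bibitem{KP} N.~Kaloper and A.~Padilla, Phys. Rev. Lett. {\bf 112}, 091304 (2014).
\bibitem{KMP} J.~Khoury, B.~Muntz and A.~Padilla, arXiv:2604.08659; arXiv:2608.12460.
\bibitem{vdvz} H.~van Dam and M.~J.~G.~Veltman, Nucl. Phys. B {\bf 22}, 397 (1970); V.~I.~Zakharov, JETP Lett. {\bf 12}, 312 (1970).
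\bibitem{rubakov} V.~A.~Rubakov, arXiv:hep-th/0407104; S.~L.~Dubovsky, JHEP {\bf 10}, 076 (2004).
\bibitem{GG} G.~Gabadadze and L.~Grisa, arXiv:hep-th/0412332.
\bibitem{KSS} J.~Khoury, J.~Sakstein and A.~R.~Solomon, arXiv:1805.05937.
\bibitem{vlad} V.~S.~Vladimirov, \emph{Generalized Functions in Mathematical Physics} (Mir, Moscow, 1979).
\bibitem{CJS} P.~Creminelli, O.~Janssen and L.~Senatore, arXiv:2207.14224.
\bibitem{CJSS} P.~Creminelli, O.~Janssen, B.~Salehian and L.~Senatore, arXiv:2405.09614.
\bibitem{CLSZ} P.~Creminelli, A.~Longo, B.~Salehian and A.~Zahed, arXiv:2512.10843.
\bibitem{cott} W.~N.~Cottingham, Annals Phys. {\bf 25}, 424 (1963).
\bibitem{HP} F.~Hagelstein and V.~Pascalutsa, arXiv:2010.11898.
\bibitem{meyer} H.~B.~Meyer, arXiv:1807.00781.
\bibitem{will} C.~M.~Will, Living Rev. Relativ. {\bf 17}, 4 (2014).
\end{thebibliography}

\end{document}
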